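# Degrees and Envelopes: A Strongly Polynomial Algorithm and a Complexity Classification for General Factors with Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Cost Factor we are given a graph with edge weights and, for each vertex $v$, a cost function $f_v$ of its degree. The task is to select edges minimizing their weight plus the costs of the resulting degrees. If all costs are $0$ or $\infty$, this is the weighted General Factor problem. For degree sets of max-gap at most 1, Dudycz and Paluch gave a weakly polynomial algorithm. Strongly polynomial algorithms for real weights were known only for special sets.

We show that the relevant quantity is the max-gap of the set of degrees at which $f_v$ meets its lower convex envelope. If it is at most 1 for every vertex, then $O(m^2)$ weighted factor computations find an optimum, for arbitrary real weights and costs.

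We also classify the problem for every finite set of cost functions. Apart from this case, only submodular costs and systems of equalities and disequalities are tractable, and all other cases are NP-hard. Finally, we prove that Cost Factor is NP-hard on complete graphs and complete bipartite graphs without edge weights. This refutes a conjecture of Onn unless P = NP.

## 1 Introduction

Many generalizations of matching ask for a subgraph with suitable degrees. In Lovász's General Factor problem [15], every vertex $v$ has a set $B_v$ of allowed degrees. Its complexity is governed by $\operatorname{max-gap}B_v$, the largest number of consecutive integers missing between two elements of $B_v$. We study the version that charges for both edges and degrees.

**Definition 1.1 (Cost Factor).** A *cost function of arity $d$* is a map $f\colon\{0,\dots,d\}\to\mathbb R\cup\{\infty\}$ whose domain $\operatorname{dom}f=\{k: f(k)<\infty\}$ is nonempty. An instance of Cost Factor is a multigraph $G=(V,E)$ with real edge weights $w_e$ and a cost function $f_v$ of arity $\deg(v)$ for each vertex $v$. The task is to find $S\subseteq E$ minimizing
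$$c(S)=\sum_{e\in S}w_e+\sum_{v\in V}f_v(\deg_S(v)).$$

We write $n=|V|$ and $m=|E|$, and assume that no vertex is isolated. A degree set $B$ corresponds to the function that is $0$ on $B$ and $\infty$ elsewhere.

**Known Tractable Cases.** Cornuéjols [5] solved General Factor in polynomial time when all sets have max-gap at most 1. For edge weights, the following is known.

- Szabó [20] gave a strongly polynomial algorithm for rational weights when the integers in the gaps of each set have the same parity.
- Dudycz and Paluch [8] handled all sets of max-gap at most 1, in time $O(mn^6\log W)$ for integer weights up to $W$. Kobayashi [14] extended their method to jump systems.
- Shao and Živný [19] gave a strongly polynomial algorithm for real weights when each set is an interval, a parity interval, $\{p,p+1,p+3\}$ or $\{p,p+2,p+3\}$. They also classified the weighted problem on subcubic graphs.

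Their work leaves open a strongly polynomial algorithm for real weights and all sets of max-gap at most 1, and a classification beyond degree three. For degree costs, the convex case is known to be tractable [2, 7], as is a non-convex case of arity three called simplex matching [1].

**Gaps of a Cost Function.** The following notion contains all of these cases.

**Definition 1.2.** The *envelope* of $f$ is the largest convex function on the real interval $[\min\operatorname{dom}f,\max\operatorname{dom}f]$ that is at most $f$ at every integer. An integer at which the envelope equals $f$ is a *contact point*. We write $\operatorname{gap}(f)$ for the max-gap of the set of contact points.

For a degree set, this is the usual max-gap. In general, $\operatorname{gap}(f)\le1$ means that $f$ arises from a convex function by raising some interior values, no two of them consecutive. The raises are arbitrary and may be infinite.

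**A Strongly Polynomial Algorithm.** Our main result is that this condition suffices.

**Theorem 1.3.** *If $\operatorname{gap}(f_v)\le1$ for all $v$, then Cost Factor can be solved with $O(m^2)$ minimum-weight factor computations. In total this takes $O(m^3(m+n\log n))$ arithmetic operations and comparisons on real numbers.*

For degree sets and rational weights, a strongly polynomial bound also follows by combining [8] with the rounding of Frank and Tardos [10]. That route does not apply to real weights or to degree costs. To our knowledge, no polynomial-time algorithm was known for the cost functions of Theorem 1.3.

**Classification.** For a set $\mathcal F$ of cost functions, $\mathcal F$-Cost Factor is the restriction to instances with rational edge weights in which every $f_v$ lies in $\mathcal F$.

**Theorem 1.4.** *Let $\mathcal F$ be a finite set of rational cost functions. Then $\mathcal F$-Cost Factor is solvable in polynomial time in each of the following cases, where $d$ is the arity of $f$.*

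1. *Every $f\in\mathcal F$ has $\operatorname{gap}(f)\le1$.*
2. *Every $f\in\mathcal F$ is finite and concave, or has $\operatorname{dom}f\subseteq\{0,d\}$.*
3. *Every $f\in\mathcal F$ is finite and affine, or has $\operatorname{dom}f\subseteq\{0,d\}$, or has $d=2$ and $\operatorname{dom}f=\{1\}$.*

*In all other cases it is NP-hard, even on simple graphs.*

Cases 2 and 3 are symmetric instances of tractable classes of valued constraint problems from Cohen et al. [4]. Case 3 includes unconstrained vertices and degree-two vertices with set $\{1\}$, which the subcubic statement in [19] does not list.

**Complete Graphs.** One may hope that arbitrary cost functions become tractable when the graph imposes no restriction. Deza et al. [6] solved the unweighted problem on complete graphs when all vertices have the same function. The case of different functions was left open [7]. Onn [17] conjectured that the problem on complete bipartite graphs, known as line sum optimization, is polynomial-time solvable.

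**Theorem 1.5.** *Cost Factor is NP-hard on complete bipartite graphs and on complete graphs, even if all edge weights are zero and all costs are polynomially bounded integers.*

All our constraints depend only on the degree. We do not settle the case of asymmetric Δ-matroid constraints [9, 13], or the feasibility problem for degree sets on complete graphs.

### 1.1 Techniques

**Realizations.** We build on the method of Marx, Sankar and Schepper [16]. They view a graph with dangling edges as realizing a relation on those edges, with a *penalty* for every pattern outside the relation. A gap of size two gives them an equality relation on at least three edges, from which they build further relations. Theorem 1.4 uses this method with gaps of the envelope in place of gaps of a set. The role of equality goes back to Feder [9].

**Running Realizations Backwards.** The algorithm rests on the converse. Without a gap of size two, no gadget can tie three things together, whatever its weights. We count as a "thing" both a dangling edge and a vertex whose degree leaves its *piece*, which is a range of degrees on which the cost is convex in steps of two. We prove this by cutting the edges of the gadget one at a time (Lemma 3.5).

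It follows that forcing one more dangling edge changes the piece of at most one vertex in an optimum. We can guess that vertex, and what remains is a matching problem.

Guessing one vertex is already part of Cornuéjols's algorithm [5]. For degree sets, pieces are the parity intervals of [8, 14], where it is shown that changing two of them suffices to *improve* a solution. Passing directly from an optimum of a smaller instance to a new optimum is the strategy of [19]. Our cutting argument is a weighted relative of the composition theorem for Δ-matroids [3], and it replaces the analysis of augmenting subgraphs in those papers.

**Fixed Totals.** The lower bound in [16] stores choices as degrees and uses a fixed total to turn many inequalities into equalities. We use the same device for Theorem 1.5, with inequalities of Gale–Ryser type.

### 1.2 Structure of the Paper

Section 2 fixes notation. Section 3 gives the algorithm, Section 4 the classification, and Section 5 the hardness on complete graphs.

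## 2 Preliminaries

A *gadget* is an instance that may also have *dangling edges*. Such an edge has a weight and one endpoint, and it counts towards the degree of that endpoint. The other edges are *ordinary*. The cost $c(S)$ is defined as before, and an *optimum* is a set of minimum cost.

*Cutting* an ordinary edge replaces it by two dangling edges at its endpoints, whose weights add up to the old weight. *Joining* two dangling edges is the inverse operation.

A *fixing* $\varphi$ declares some edges included and some excluded. A set is *$\varphi$-optimal* if it has minimum cost among the sets obeying $\varphi$. This does not depend on the weights of the fixed edges.

Suppose some set of finite cost obeys $\varphi$. Then we can *force* $\varphi$ by adding a large constant to the weight of each excluded edge and subtracting it from each included edge. Afterwards the optima are exactly the $\varphi$-optimal sets.

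**Lemma 2.1.** *In linear time, we can replace the infinite values of all cost functions by finite values such that:*

- *sets of finite cost keep their cost, and all other sets cost more than each of them;*
- *every function with $\operatorname{gap}(f)\le1$ keeps this property.*

*Proof.* Let $C=\sum_e|w_e|+\sum_v\max_{k\in\operatorname{dom}f_v}|f_v(k)|$ and $\Lambda=2C+1$. Let $f$ be one of the functions, with $\ell=\min\operatorname{dom}f$ and $u=\max\operatorname{dom}f$. Give $k\notin\operatorname{dom}f$ the value
$$\begin{cases}f(\ell)+2\Lambda(\ell-k)&\text{if }k<\ell,\\ \Lambda&\text{if }\ell<k<u,\\ f(u)+2\Lambda(k-u)&\text{if }k>u.\end{cases}$$
Every new value is at least $\Lambda$. Hence a set that had infinite cost now costs at least $\Lambda-C>C$, while the other sets cost at most $C$.

The slopes of the old envelope lie in $[-2C,2C]$. Continuing it with slope $-2\Lambda$ on the left and $2\Lambda$ on the right gives a convex function that is at most the new function. The two agree at all old contact points and at all $k\notin[\ell,u]$. So all these points are contact points of the new function. ∎

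We use the following algorithm as a black box. A loop counts twice towards the degree.

**Theorem 2.2 (Gabow [11]).** *Given a weighted multigraph with $n$ vertices, $m$ edges and a target degree $t_v$ for each vertex, one can find a minimum-weight edge set with exactly these degrees, or decide that none exists, in $O\big((\sum_v t_v)(m+n\log n)\big)$ operations.*

## 3 Algorithm

By Lemma 2.1 we assume throughout this section that all cost functions are finite and have gap at most 1. Then $0$ and the arity are contact points, and of any two consecutive degrees at least one is a contact point.

**Definition 3.1 (Pieces).** Let $f$ have arity $d$. An integer $0<k<d$ is a *peak* if $2f(k)>f(k-1)+f(k+1)$. The *pieces* of $f$ are the classes of the equivalence relation on $\{0,\dots,d\}$ generated by $k-1\sim k+1$ for all peaks $k$.

Every piece has the form $\{\ell,\ell+2,\dots,u\}$. A peak is not a contact point, so both its neighbors are. Hence a piece with more than one element consists of contact points. In particular, the sequence $f(\ell),f(\ell+2),\dots,f(u)$ is convex for every piece.

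For an edge set $S$, let $P_v(S)$ be the piece of $f_v$ that contains $\deg_S(v)$. The algorithm relies on the following lemma, which we prove in Section 3.2.

**Lemma 3.2 (One Flip).** *Let $\varphi_0$ and $\varphi_1$ be fixings of a gadget that differ only in one dangling edge $z$, which $\varphi_0$ excludes and $\varphi_1$ includes. For every $\varphi_0$-optimal set $S$ there is a $\varphi_1$-optimal set $T$ such that $P_v(S)\ne P_v(T)$ for at most one vertex $v$.*

### 3.1 Adding the Edges One by One

We first show that the problem is easy once the pieces are known. The use of loops for parity intervals is standard [5].

**Lemma 3.3.** *Let $\varphi$ be a fixing that fixes all dangling edges. For each vertex $v$, let $Q_v$ be a piece of $f_v$ or a single degree. One application of Theorem 2.2 finds a cheapest set obeying $\varphi$ with all degrees in the sets $Q_v$, if such a set exists.*

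*Proof.* Let $Q_v=\{u,u-2,\dots,u-2s\}$. Delete the fixed edges, and let $t_v$ be $u$ minus the contribution of the included edges to the degree of $v$. If $t_v<0$, there is no solution. Add $s$ loops at $v$, where loop $i$ has weight $f_v(u-2i)-f_v(u-2i+2)$.

An edge set meeting the target $t_v$ and using $j$ of these loops gives $v$ the original degree $u-2j$. By convexity the loop weights are nondecreasing in $i$. So the cheapest $j$ loops weigh $f_v(u-2j)-f_v(u)$ in total. Thus the two problems have the same optimal value up to a constant, and their optimal solutions correspond. ∎

*Proof of Theorem 1.3.* Let $e_1,\dots,e_m$ be the edges. We compute a cheapest subset $S_i$ of $\{e_1,\dots,e_i\}$ for each $i$, starting from $S_0=\emptyset$.

To obtain $S_i$, cut $e_i$ into $z$ and $z'$. For $a,b\in\{0,1\}$, let $\varphi_{ab}$ be the fixing that excludes $e_{i+1},\dots,e_m$, includes $z$ exactly if $a=1$, and includes $z'$ exactly if $b=1$. The set $S_{i-1}$ is $\varphi_{00}$-optimal.

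For every vertex $x$ and every $k\in\{0,\dots,\deg(x)\}$, apply Lemma 3.3 to $\varphi_{10}$ with
$$Q_x=\{k\},\qquad Q_v=P_v(S_{i-1})\quad\text{for }v\ne x.$$
By Lemma 3.2, one of these problems has a $\varphi_{10}$-optimal set among its solutions. So the cheapest set $U$ that we find is $\varphi_{10}$-optimal.

In the same way we pass from $U$ to a $\varphi_{11}$-optimal set $T$. After rejoining $z$ and $z'$, the set $T$ is a cheapest subset of $\{e_1,\dots,e_i\}$ containing $e_i$. We let $S_i$ be the cheaper of $S_{i-1}$ and $T$.

There are $2m$ flips, and each tries $2m+n\le4m$ pairs $(x,k)$. Each auxiliary graph has $n$ vertices, $O(m)$ edges, and targets summing to at most $2m$. Theorem 2.2 gives the running time. ∎

### 3.2 Gadgets with Two Optima

It remains to prove Lemma 3.2. We begin with a way of choosing weights.

**Lemma 3.4.** *Let $\varphi_0$ and $\varphi_1$ be fixings that differ only in the status of one edge $z$. Suppose they have unique optimal sets $S$ and $T$, respectively. Then we can change the weights of the fixed edges so that $S$ and $T$ are the only optima of the gadget.*

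*Proof.* Exactly one of $S$ and $T$ contains $z$, so we can choose $w_z$ such that $c(S)=c(T)$. Then force the fixing on the other fixed edges. This changes $c(S)$ and $c(T)$ by the same amount. ∎

For edge sets $S$ and $T$ of a gadget $G$ with dangling edges $D$, define
$$\rho_G(S,T)=|(S\triangle T)\cap D|+|\{v: P_v(S)\ne P_v(T)\}|.$$
This satisfies the triangle inequality and does not depend on the weights.

**Lemma 3.5 (Two Optima).** *If a gadget $G$ has exactly two optima $S$ and $T$, then $\rho_G(S,T)\le2$.*

*Proof.* We use induction on the number of ordinary edges, for all weights simultaneously.

*No ordinary edges.* The gadget is a disjoint union of vertices with dangling edges, and its optima are the combinations of optima at the vertices. So $S$ and $T$ differ at only one vertex. We may assume that this is the only vertex, and we call its cost function $f$.

Suppose there are $a\in S\setminus T$ and $b\in T\setminus S$. The sets $S-a+b$ and $T-b+a$ have the same total cost as $S$ and $T$, so both are optima. Hence $T=S-a+b$. The degree is the same in $S$ and $T$, and $\rho_G(S,T)=2$.

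Otherwise we may assume $S\subset T$. Let $k=|S|$ and $j=|T\setminus S|$. If $j=1$, then $\rho_G(S,T)\le2$, so let $j\ge2$. Let $W_i$ be the total weight of the $i$ lightest edges of $T\setminus S$. Then $W_i\le\frac ijW_j$. Since $S$ and $T$ are the only optima,
$$f(k+i)+W_i>f(k)=f(k+j)+W_j\qquad\text{for }0<i<j.$$
Combining these gives
$$f(k+i)>f(k)+\tfrac ij\big(f(k+j)-f(k)\big)\qquad\text{for }0<i<j.$$
So none of $k+1,\dots,k+j-1$ is a contact point. As $\operatorname{gap}(f)\le1$, we get $j=2$, and $k+1$ is a peak. Thus $k$ and $k+2$ lie in the same piece, and $\rho_G(S,T)=2$.

*Inductive step.* Cut an ordinary edge $e$ into $z$ and $z'$, and call the result $G'$. We identify the edge sets of $G$ with those of $G'$ that contain both or neither of $z,z'$. Let $\psi_{ab}$ fix only $z$ and $z'$, to the values $a$ and $b$.

Suppose $S$ and $T$ agree on $e$. Force $z$ and $z'$ to this common value. Then $S$ and $T$ are the only optima of $G'$, and by induction $\rho_G(S,T)=\rho_{G'}(S,T)\le2$.

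Now suppose $e\in T\setminus S$. Then $S$ is the unique $\psi_{00}$-optimal set and $T$ is the unique $\psi_{11}$-optimal set. A small generic perturbation of the weights preserves this, and also makes the $\psi_{10}$-optimal set $U$ unique.

Apply Lemma 3.4 and the induction hypothesis once to $\psi_{00},\psi_{10}$ and once to $\psi_{10},\psi_{11}$. We obtain $\rho_{G'}(S,U)\le2$ and $\rho_{G'}(U,T)\le2$. In $G'$, the sets $S$ and $T$ also differ on the two new dangling edges. Therefore
$$\rho_G(S,T)=\rho_{G'}(S,T)-2\le\rho_{G'}(S,U)+\rho_{G'}(U,T)-2\le2.\qquad∎$$

*Proof of Lemma 3.2.* Decrease the weights of the edges in $S$ by a small $\varepsilon>0$, and increase all other weights by $\varepsilon$. Now $S$ is the unique $\varphi_0$-optimal set. A second, much smaller generic perturbation keeps this property and makes the $\varphi_1$-optimal set $T$ unique. If $\varepsilon$ is small enough, then $T$ is also $\varphi_1$-optimal for the original weights.

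Lemmas 3.4 and 3.5 give $\rho_G(S,T)\le2$. The edge $z$ contributes 1, so at most one vertex changes its piece. ∎

The perturbations and forcing weights appear only in these proofs. The algorithm never computes them.

## 4 Classification

We first deal with the tractable cases of Theorem 1.4. Case 1 is Theorem 1.3.

In case 2, a vertex with domain contained in $\{0,d\}$ forces its edges to take a common value, and may prescribe that value. Merge the edges that are forced to be equal and substitute the prescribed values. If prescriptions conflict, every set has infinite cost. Otherwise the objective is a linear function plus concave functions of nonnegative linear forms in the remaining Boolean variables. It is submodular, so it can be minimized in polynomial time [18].

In case 3, the affine functions can be moved into the edge weights. Every other vertex forces equalities, a disequality, or fixed values on its edges. These conditions split the edges into components, each with at most two feasible assignments. The cost is a sum over the components, so we optimize each separately.

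For hardness we adapt the realizations with penalty from [16].

**Definition 4.1 (Realization).** Let $R\subseteq\{0,1\}^j$ be nonempty. Consider a simple gadget with cost functions from $\mathcal F$, rational weights, and $j$ distinguished dangling edges called *ports*. It *realizes* $R$ with penalty $\beta>0$ if there is a finite $\alpha$ such that:

- every edge set costs at least $\alpha$;
- for each $x\in R$, some set with pattern $x$ on the ports costs $\alpha$;
- every set whose pattern is not in $R$ costs at least $\alpha+\beta$.

If we stop distinguishing a port, the gadget realizes the projection of $R$. If we join ports of different gadgets, their costs add. We need the relations
$$\mathtt{EQ}_3=\{000,111\},\qquad\mathtt{NAND}=\{00,01,10\},\qquad\mathtt{OR}=\{01,10,11\}.$$

**Lemma 4.2.** *If none of the three cases of Theorem 1.4 applies, then we can realize $\mathtt{EQ}_3$ and at least one of $\mathtt{NAND}$ and $\mathtt{OR}$.*

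We derive the hardness first and prove the lemma afterwards.

*Proof of the hardness in Theorem 1.4.* Let $\beta$ be the smaller penalty of the two gadgets from Lemma 4.2. Suppose first that we have $\mathtt{NAND}$. We reduce from Independent Set on a simple graph $H$.

For each vertex $x$ of $H$, join $\deg_H(x)+1$ copies of $\mathtt{EQ}_3$ into a path. Each copy has one port pointing away from the path, and the two remaining ports at the ends stay dangling. One of the outward ports is the *marker* of $x$. For each edge $xy$ of $H$, join the two ports of a $\mathtt{NAND}$ gadget to unused outward ports of $x$ and $y$, other than the markers. Finally, subtract $\varepsilon=\beta/(|V(H)|+1)$ from the weight of every marker.

Let $A$ be the sum of the values $\alpha$ of all gadgets. A set that violates some relation costs at least $A+\beta-\varepsilon|V(H)|>A$. In a set that satisfies all relations, the selected markers form an independent set $I$, and the cost is at least $A-\varepsilon|I|$. Every independent set arises in this way with equality. So the minimum cost determines the independence number of $H$.

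If we have $\mathtt{OR}$ instead, we add $\varepsilon$ to the markers. By the same argument the minimum cost is $A+\varepsilon\tau$, where $\tau$ is the size of a minimum vertex cover.

It remains to remove the dangling edges, which we do by a variant of the doubling trick in [9]. Let $D$ be the largest arity in $\mathcal F$. At each vertex, label the dangling edges by distinct elements of $\mathbb Z_D$. Take copies $L_a$ and $R_a$ of the construction for all $a\in\mathbb Z_D$. Join each dangling edge with label $i$ in $L_a$ to the same dangling edge in $R_{a+i}$.

The resulting graph is simple. The cost of any edge set is the sum of its costs in the $2D$ copies, and we may use the same optimum in every copy. Hence the minimum cost is multiplied by exactly $2D$. ∎

### 4.1 Realizing Relations

All basic gadgets consist of one vertex. Let $f\in\mathcal F$ have arity $d$, and let $k\ge0$ and $k+j\le d$. Force $k$ dangling edges to be included and $d-k-j$ to be excluded. Use the other $j$ as ports, with weights $w_1,\dots,w_j$. This realizes the set of minimizers of
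$$x\mapsto f(k+x_1+\dots+x_j)+\sum_iw_ix_i,\tag{1}$$
provided that the minimum is finite.

*Proof of Lemma 4.2.* Since case 1 fails, some $f$ has consecutive contact points $k$ and $k+j$ with $j\ge3$. Between them, $f$ lies strictly above the chord. Give every port the weight $(f(k)-f(k+j))/j$. The minimizers of (1) are then the two constant vectors. Projecting to three ports gives $\mathtt{EQ}_3$.

For the second relation, call $(p,q,r)=(f(k),f(k+1),f(k+2))$ a *window* of $f$ if $q<\infty$. With $j=2$, windows give the following relations.

| Type | Condition | Port weights | Relation |
|---|---|---|---|
| (a) | $p<\infty$ and $p+r>2q$ | $p-q,\ p-q$ | $\mathtt{NAND}$ |
| (b) | $r<\infty$ and $p+r>2q$ | $q-r,\ q-r$ | $\mathtt{OR}$ |
| (c) | $p=r=\infty$ | $0,\ 0$ | $\{01,10\}$ |
| (d) | $p+r<2q$ | $p-q,\ q-r$ | $\{00,10,11\}$ |

If some function has a window of type (a) or (b), we are done, so assume there is none.

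Then in every window, either both $p$ and $r$ are infinite, or both are finite and $p+r\le2q$. A window of the second kind forces the adjacent windows to be of the second kind as well. Hence every $f\in\mathcal F$, of arity $d$, satisfies one of the following:

- $f$ is finite and concave;
- every $k\in\operatorname{dom}f$ with $0<k<d$ is *isolated*, meaning that $f(k-1)=f(k+1)=\infty$.

Since case 2 fails, some function has an isolated point. So type (c) gives us disequality. Since case 3 fails, some function $g$ is either finite, concave and not affine, or has an isolated point and arity $d\ge3$.

In the first situation, $g$ has a window of type (d), which forbids exactly the pattern $01$. Joining a disequality to its first port gives $\mathtt{NAND}$.

In the second situation, let $k$ be the isolated point. If $k+2\le d$, include $k-1$ edges and use three ports. The values of $g$ for $0,1,2,3$ selected ports are $\infty,g(k),\infty,g(k+2)$. With a large common port weight, the minimizers are the vectors with exactly one 1. Projecting to two ports gives $\mathtt{NAND}$.

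Otherwise $k=d-1\ge2$. Include $k-2$ edges and use three ports, which gives the values $g(k-2),\infty,g(k),\infty$. With a very negative common port weight, the minimizers are the vectors with exactly two 1s. Projecting to two ports gives $\mathtt{OR}$. ∎

## 5 Complete Graphs

We reduce from 3-Partition. The input consists of integers $a_1,\dots,a_{3t}$ and $B$ with $B/4<a_i<B/2$ and $\sum_ia_i=tB$. The question is whether the integers can be split into $t$ triples of sum $B$. This is NP-complete even when the numbers are given in unary [12].

**Construction.** One side of the complete bipartite graph consists of $3t$ *columns*, one for each $a_i$. The other side consists of $tB$ *rows*, divided into groups $R_1,\dots,R_t$ of size $B$. A row $r\in R_j$ has *level* $\ell(r)=j$. Let $W(d)$ be the sum of the $d$ smallest levels of rows, counted with multiplicity.

All edge weights are zero, and the cost functions are as follows.

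- A row in $R_j$ has cost $0$ at degree $\delta_j=3(t-j)+1$, and cost $\infty$ at all other degrees.
- Column $i$ has cost $-W(d)$ at each degree $d=(j-1)B+a_i$ with $j\in\{1,\dots,t\}$, and cost $\infty$ at all other degrees.

Put $M=\sum_{j=1}^t jB\delta_j$.

**Lemma 5.1.** *There is an edge set of cost at most $-M$ if and only if the 3-Partition instance has a solution.*

*Proof.* Let $S$ have finite cost, and let $N(i)$ be the set of rows adjacent to column $i$ in $S$. The row degrees are prescribed, so
$$-c(S)=\sum_iW(|N(i)|)\le\sum_i\sum_{r\in N(i)}\ell(r)=\sum_r\ell(r)\deg_S(r)=M.\tag{2}$$

Suppose that $c(S)\le-M$. Then (2) is tight for every column. Let $I_j$ be the set of columns $i$ of degree $(j-1)B+a_i$. By tightness, a column $i\in I_j$ is adjacent to all of $R_1,\dots,R_{j-1}$, to $a_i$ rows of $R_j$, and to no other row. Counting the edges at $R_j$ gives
$$B\sum_{h>j}|I_h|+\sum_{i\in I_j}a_i=B\big(3(t-j)+1\big).$$

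We use downward induction on $j$. If $|I_h|=3$ for all $h>j$, this equation gives $\sum_{i\in I_j}a_i=B$. The bounds on the $a_i$ then give $|I_j|=3$. So $I_1,\dots,I_t$ is a solution.

Conversely, let $I_1,\dots,I_t$ be a solution. Split $R_j$ into three parts of sizes $a_i$ for $i\in I_j$. Connect each column $i\in I_j$ to its part and to all groups of smaller level. Every row in $R_j$ then has degree $\delta_j$, and (2) is tight. ∎

*Proof of Theorem 1.5.* By Lemma 2.1, we can replace the infinite costs by polynomially bounded integers, each forbidden set now costing more than the bound $C\ge0$ from its proof. Lemma 5.1 therefore remains valid, which proves the claim for complete bipartite graphs.

For complete graphs, add all missing edges. Extend every cost function to all integers by the value $0$. Let $\lambda$ be an integer larger than $\sum_v\max_k|f_v(k)|$, and define
$$f'_r(d)=f_r(d)+\lambda d\quad\text{for rows},\qquad f'_i(d)=f_i\big(d-(3t-1)\big)-\lambda d\quad\text{for columns}.$$

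The linear terms contribute $2\lambda$ for each selected edge between two rows, $-2\lambda$ for each selected edge between two columns, and $0$ for the other edges. The remaining terms have total absolute value less than $\lambda$. Hence every optimum contains all edges between columns and no edge between rows.

For such a set, the new cost equals the old cost of its bipartite part minus $2\lambda\binom{3t}{2}$. So the minimum cost on the complete graph determines the minimum cost of the bipartite instance. ∎

## References

1. E. Anshelevich and A. Karagiozova. Terminal backup, 3D matching, and covering cubic graphs. *SIAM J. Comput.* 40, 2011.
2. N. Apollonio and A. Sebő. Minconvex factors of prescribed size in graphs. *SIAM J. Discrete Math.* 23, 2009.
3. A. Bouchet and W. H. Cunningham. Delta-matroids, jump systems, and bisubmodular polyhedra. *SIAM J. Discrete Math.* 8, 1995.
4. D. A. Cohen, M. C. Cooper, P. G. Jeavons, and A. A. Krokhin. The complexity of soft constraint satisfaction. *Artif. Intell.* 170, 2006.
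5. G. Cornuéjols. General factors of graphs. *J. Combin. Theory Ser. B* 45, 1988.
6. A. Deza, A. Levin, S. M. Meesum, and S. Onn. Optimization over degree sequences. *SIAM J. Discrete Math.* 32, 2018.
7. G. Deza and S. Onn. Optimization over degree sequences of graphs. *Discrete Appl. Math.* 296, 2021.
8. S. Dudycz and K. Paluch. Optimal general matchings. *WG 2018*; updated version arXiv:1706.07418.
9. T. Feder. Fanout limitations on constraint systems. *Theoret. Comput. Sci.* 255, 2001.
10. A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
11. H. N. Gabow. Data structures for weighted matching and extensions to $b$-matching and $f$-factors. *ACM Trans. Algorithms* 14, 2018.
12. M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
13. A. Kazda, V. Kolmogorov, and M. Rolínek. Even delta-matroids and the complexity of planar Boolean CSPs. *ACM Trans. Algorithms* 15; arXiv:1602.03124.
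14. Y. Kobayashi. Optimal general factor problem and jump system intersection. *IPCO 2023*.
15. L. Lovász. The factorization of graphs. II. *Acta Math. Acad. Sci. Hungar.* 23, 1972.
16. D. Marx, G. S. Sankar, and P. Schepper. Degrees and gaps: Tight complexity results of general factor problems parameterized by treewidth and cutwidth. *ICALP 2021*; arXiv:2105.08980.
17. S. Onn. On line sum optimization. *Linear Algebra Appl.* 610, 2021.
18. A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *J. Combin. Theory Ser. B* 80, 2000.
19. S. Shao and S. Živný. A strongly polynomial-time algorithm for weighted general factors with three feasible degrees. *ISAAC 2023*; arXiv:2301.11761.
20. J. Szabó. Good characterizations for some degree constrained subgraphs. *J. Combin. Theory Ser. B* 99, 2009.
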